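\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\re}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\Large\bf Thermal runaway: a hypoelliptic oscillator network\\ with no invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that a finite network of oscillators coupled to Langevin heat baths need not have a steady state. For any two distinct positive temperatures we construct a network of ten particles whose energy tends to infinity almost surely, and linearly in time with positive probability. The pinning is harmonic, the interactions are uniformly convex polynomials of degree two or four, the system is controllable and its generator satisfies H\"ormander's condition. At equal temperatures the same network is ergodic. As consequences, the Liouville property fails, and neither the ergodic problem nor the parabolic Cauchy problem selects a constant.
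\end{abstract}

\noindent{\bf Keywords}: Hypoelliptic operators, unbounded coefficients, invariant measure, non-equilibrium steady state, oscillator networks, Liouville property, ergodic problem.

\noindent{\bf 2020 AMS Subject classification:} 35H10, 35B53, 60H10, 60J60, 82C05.

\section{Introduction}

This paper concerns the existence of an invariant probability measure for degenerate diffusions in the whole space with unbounded coefficients. For a class of subelliptic operators, Mannucci, Marchi and Tchou \cite{MMT} obtain such a measure from H\"ormander's condition and a Lyapunov function. They also prove a Liouville theorem, and they identify the ergodic constant and the large time limit of the Cauchy problem. In their examples the drift pushes every coordinate towards the origin, and the Lyapunov function is explicit. The difficult case is the one in which the friction, like the noise, acts on a few coordinates and reaches the others only through commutators.

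The standard problem of this kind comes from heat conduction \cite{BLR}. Given a finite graph and a set $\mathcal B$ of its vertices, consider the energy
\begin{equation}\label{H}
H(q,p)=\sum_i\Big(\frac{p_i^2}{2m_i}+U_i(q_i)\Big)+\sum_{\text{edges }ij}V_{ij}(q_i-q_j)
\end{equation}
and the process $z_t=(q(t),p(t))$ defined by
\begin{equation}\label{process}
dq_i=\frac{p_i}{m_i}\,dt,\qquad
dp_i=-\partial_{q_i}H\,dt+\mathbf 1_{i\in\mathcal B}\big(-p_i\,dt+\sqrt{2m_iT_i}\,dW_i\big),
\end{equation}
where the $W_i$ are independent Brownian motions. With $\{f,g\}=\partial_qf\cdot\partial_pg-\partial_pf\cdot\partial_qg$, its generator is
\begin{equation}\label{L}
Lf=\{f,H\}+\sum_{i\in\mathcal B}\big(m_iT_i\,\partial_{p_i}^2f-p_i\,\partial_{p_i}f\big).
\end{equation}
If all the temperatures $T_i$ equal $T$, the Gibbs measure $e^{-H/T}dq\,dp$ is invariant. Otherwise an invariant probability measure is called a non-equilibrium steady state. The question is whether one always exists when the potentials are confining and the baths control the whole network.

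The known results for finite temperatures point towards a positive answer. Chains whose interaction grows at least as fast as the pinning were treated in \cite{EPR,EH,RT,Ca}. Cuneo, Eckmann, Hairer and Rey-Bellet \cite{CEHR} extended this to controllable networks of unit masses in which all the interactions are nondegenerate and have the same degree, not smaller than that of the pinning. Outside this class, fast oscillations can store energy far from the baths. Hairer and Mattingly \cite{HM} showed that this slows down the relaxation, and proved existence for a strongly pinned chain of three oscillators. Existence and stretched exponential relaxation hold for three and four rotors \cite{CEP,CE}; see \cite{CP} for a lower bound in a related model. The closest negative result is due to Hairer \cite{Ha}. He exhibits a chain of two oscillators with no invariant probability measure, in which one bath has infinite temperature, that is, noise without friction.

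We prove that the answer is negative (Theorem \ref{main}).

\medskip
\noindent{\it For any $T_+>T_->0$ there is a network of ten particles, with baths at the temperatures $T_+$ and $T_-$ and with potentials
\begin{equation}\label{pot}
U_i(s)=\frac\alpha4s^2,\qquad V_{ij}(s)=\frac\alpha4s^2+k_{ij}s^4,\qquad \alpha>0,\quad k_{ij}\ge0,
\end{equation}
which is controllable, satisfies H\"ormander's condition and has no invariant probability measure. From every initial point $H(z_t)\to\infty$ almost surely, and with positive probability $H(z_t)/t$ converges to a constant $\lambda>0$.}
\medskip

To our knowledge this is the first such example with finite temperatures. The energy is uniformly convex, no interaction is weaker than the pinning, and without noise every trajectory converges to the origin. The graph satisfies the controllability condition of \cite{CEHR}. In contrast with that paper, springs of degrees two and four are both present, and the masses are not all equal. In contrast with \cite{MMT}, the brackets in H\"ormander's condition involve the drift.

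The mechanism is the following. Four particles on a ring carry a rotating wave whose frequency $\omega$ is of order $H^{1/4}$. Two light particles, one hot and one cold, are tied to all four. By symmetry the wave exerts no net force on them, so it does not feel their friction. It does stiffen their springs, and we tune the resulting frequencies to $(\nu+2)\omega$ and $(\nu-2)\omega$. The fourth harmonic of the wave then couples the two light particles resonantly. When $T_+/(\nu+2)>T_-/(\nu-2)$, part of the heat flowing between them is delivered to the wave. The quartic energy is homogeneous, so the tuning persists as the wave grows and the gain never saturates. Four more bath particles, attached to the ring by harmonic springs, make the network controllable at a small cost in power.

The principle of this heat engine is that of the maser of Scovil and Schulz-DuBois \cite{SS}, in the version with two oscillators due to Kosloff \cite{Ko}. Modes hidden from the baths by a symmetry are familiar in harmonic networks \cite{EZ}. Our task is to realize the engine in an autonomous controllable network and to prove that it can run forever in spite of the noise. We use correctors, as in homogenization \cite{BLP} and in \cite{HM,Ha,CEP}, to build a positive supersolution in an unbounded tube around the waves. Transience follows in the manner of Has'minski\u\i\ \cite{Kh}. The delicate point is the stability of the shape of the wave, whose radial vibration is also hidden from the two light particles.

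In Section \ref{IM} we define the network and prove the main theorem. Section \ref{liou} shows that the Liouville property fails. Section \ref{appl} treats the ergodic problem and the large time behavior. The Appendix contains the two computations on which the choice of the constants rests.

\section{Nonexistence of the invariant measure}\label{IM}

\subsection{The network}

Fix $T_+>T_->0$. Choose $\nu>6$ such that $1,\sqrt2,\sqrt6,\nu$ are linearly independent over $\mathbb Q$ and
\begin{equation}\label{lstar}
\lambda_*:=\frac{2T_+}{\nu_+}-\frac{2T_-}{\nu_-}>0,\qquad \nu_\pm:=\nu\pm2 .
\end{equation}
The inequality holds for all large $\nu$. There are three more constants. The number $\beta\in\re$ depends only on $\nu$ and is given by Lemma \ref{floquet}. Then $\alpha>0$ is chosen small, and finally $\eps>0$ is chosen small.

The network has four \emph{ring} particles $1,2,3,4$ and four \emph{pendant} particles $1',2',3',4'$, all of mass $1/2$, and two \emph{light} particles $+,-$ of mass $\eps^2$. The particle $+$ is coupled to a bath at temperature $T_+$. The particle $-$ and the four pendants are coupled to baths at temperature $T_-$. The potentials are those in \eqref{pot}, with the following edges and coefficients:
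\begin{equation}\label{net}
\begin{array}{l|l}
\text{edges}&k_{ij}\\ \hline
\{1,2\},\ \{2,3\},\ \{3,4\},\ \{4,1\}&1/48\\
\{+,i\},\ 1\le i\le4&k_+:=\eps^2(\nu_+^2+\beta\eps^2)/24\\
\{-,i\},\ 1\le i\le4&k_-:=\eps^2\nu_-^2/24\\
\{1,3\},\ \{2,4\}&1/96-(k_++k_-)/8\\
\{i,i'\},\ 1\le i\le4&0
\end{array}
\end{equation}
These coefficients are nonnegative for small $\eps$. We write $P_t$ for the semigroup of \eqref{process} on $\re^{20}$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] The process does not explode, and $\mathbb E_zH(z_t)\le H(z)+t\sum_{\mathcal B}T_i$.
\item[(ii)] $L$ satisfies the parabolic H\"ormander condition, and $P_t$ is strong Feller.
\item[(iii)] The system is exactly controllable in any time. Moreover $P_t(z,O)>0$ for all $z$, all $t>0$ and every nonempty open set $O$.
\item[(iv)] If the noise is removed, every trajectory converges to $0$.
\end{itemize}
\end{lemma}

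\begin{proof}
(i) The function $H$ is coercive and $LH=\sum_{\mathcal B}(T_i-p_i^2/m_i)$.

(ii) Let $X_0$ be the drift. The bracket $[\partial_{p_i},X_0]$ equals $m_i^{-1}\partial_{q_i}$ modulo $\partial_{p_i}$, and $[\partial_{q_{i'}},X_0]=\frac\alpha2\partial_{p_i}-\alpha\partial_{p_{i'}}$. Starting from $\partial_{p_i}$, $i\in\mathcal B$, we obtain all the coordinate fields. Hence the transition probabilities have jointly smooth densities \cite{Ho,IK}. Scheff\'e's lemma gives the strong Feller property.

(iii) Newton's equation for the ring particle $i$ expresses $q_{i'}$ in terms of $\ddot q_i$ and of the positions of the ring and light particles. Given two states, choose smooth paths for these six particles with the required derivatives at the endpoints, up to order three for the ring and up to order one for the light particles. Define $q_{i'}$ by Newton's equation. The equations of the bath particles then define smooth controls joining the two states. The noise is additive, so the solution depends continuously on the driving path. The Wiener measure has full support, and the claim follows.

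(iv) On a trajectory along which $H$ is constant, the bath particles are at rest. The equation for $i'$ shows that $i$ is at rest too, so the trajectory is the unique critical point $0$ of $H$. LaSalle's principle applies.
\end{proof}

We now separate the rotating wave from the other degrees of freedom. Set
\[
q_1=u+x,\quad q_3=u-x,\quad q_2=v+y,\quad q_4=v-y,
\]
and define $u',v',x',y'$ in the same way for the pendants. Put $X=(x,y)$ and $Y=(x',y')$. The coordinates $X,Y,u',v'$ and $(u,v,\eps q_+,\eps q_-)\in\re^4$ all have unit mass.

In this $\re^4$ let
\[
f_*=\frac{(1,1,\eps,\eps)}{\sqrt{2+2\eps^2}},\qquad f_0=\frac{(1,-1,0,0)}{\sqrt2},\qquad c_*=\frac{\eps}{\sqrt{2+2\eps^2}} .
\]
Let $n_+,n_-$ be the projections of the last two basis vectors onto $f_*^\perp$, and let $f_+,f_-$ be obtained from them by the Gram--Schmidt procedure. Then $n_b=f_b+O(\eps^2)$ and $|n_b|^2+c_*^2=1$. Here and below $b\in\{+,-\}$. Write
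\[
(u,v,\eps q_+,\eps q_-)=r_*f_*+r,\qquad r=r_0f_0+r_+f_++r_-f_- ,
\]
and identify $f_*^\perp$ with $\re^3$ by this frame. Let $P,P_Y,P_*,\Pi$ be the momenta conjugate to $X,Y,r_*,r$.

The quartic energy does not depend on $r_*$. The four sides of the ring contribute
\[
\tfrac1{12}(x^4+6x^2y^2+y^4)+\tfrac12|X|^2(u-v)^2+\tfrac1{12}(u-v)^4 ,
\]
and the edges $\{b,1\},\{b,3\}$ contribute $k_b\big(2x^4+12x^2(q_b-u)^2+2(q_b-u)^4\big)$. The diagonals complete the terms in $X$ alone to $|X|^4/4$. Therefore
\begin{equation}\label{split}
H=H_w+H_f+H_s-\alpha X\cdot Y+\ell\cdot r+V(r),
\end{equation}
where
\[
H_w=\tfrac12|P|^2+\tfrac14|X|^4+4\alpha|X|^2,\qquad
H_f=\tfrac12|\Pi|^2+\tfrac12\,r\cdot K(X)r .
\]
In \eqref{split}, $H_s$ is the kinetic energy of the five \emph{slow} coordinates $(Y,u',v',r_*)$ plus a positive definite quadratic potential in them. The vector $\ell$ is linear in $(u',v',r_*)$, and $V$ is the sum of a quadratic and a quartic form. The symmetric matrix $K(X)$ is linear in $(x^2,y^2)$, smooth in $\eps$ and independent of $\alpha$, and
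\begin{equation}\label{K}
r\cdot K(X)r=|X|^2\Big(2r_0^2+\sum_b\nu_b^2r_b^2\Big)-\sqrt2\,\eps\,(x^2-y^2)\,r_0\sum_b\nu_b^2r_b+O(\eps^2|X|^2|r|^2).
\end{equation}
The bath of the light particle $b$ has generator $T_b\partial_b^2-\pi_b\partial_b$, where
\[
\pi_b=n_b\cdot\Pi+c_*P_*,\qquad \partial_b=n_b\cdot\partial_\Pi+c_*\partial_{P_*}.
\]
We shall use its part acting on $\Pi$ alone and its part acting on $P_*$ alone, through the operators
\begin{align*}
B&=\sum_b\big(T_b(n_b\cdot\partial_\Pi)^2-(n_b\cdot\Pi)\,n_b\cdot\partial_\Pi\big),\\
L_s&=\{\cdot,H_s\}+c_*^2\sum_b\big(T_b\partial_{P_*}^2-P_*\partial_{P_*}\big)+\sum_{p}\big(T_-\partial_p^2-p\,\partial_p\big).
\end{align*}
The last sum runs over the momenta of $x',y',u',v'$. The operator $L_s$ generates a linear Langevin system with friction on every momentum. Its drift matrix is therefore stable, and it has a centered Gaussian invariant law.

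\subsection{Coordinates near the rotating waves}

The Hamiltonian $H_w$ describes a central force. The rotating waves are its circular orbits. Where the angular momentum $M=xP_2-yP_1$ is large and positive, set
\[
h=M^{-1/3},\qquad \hat X=hX,\qquad \hat P=h^2P,\qquad Q=r/h,\qquad w=(Q,\Pi).
\]
In these units the radius $\rho=|\hat X|$ moves in the potential $\frac12\rho^{-2}+\frac14\rho^4+4\alpha h^2\rho^2$. For $h=0$ its minimum is at $\rho=1$, with value $3/4$ and second derivative $6$.

Let $I(X,P)$ be the radial action of $H_w$. Near the circular orbits $I$ is smooth and $H_w$ is a smooth function of $(M,I)$. The Hamiltonian flow of $I$ is a circle action which commutes with the rotations and fixes the circular orbits pointwise. On the reduced radial phase plane we linearize this action together with the reversal of the radial momentum. This gives a coordinate $\zeta=|\zeta|e^{i\ph}\in\mathbb C$, normalized by
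\[
I=h^{-3}|\zeta|^2 .
\]
Let $\theta$ be the mean of the polar angle of $X$ over the circle action. The coordinates $(h,\theta,\zeta)$ have the following properties.
\begin{itemize}
\item $\hat X$ and $\hat P$ are smooth functions of $(h,\theta,\zeta)$ up to $h=0$, and $\theta,\zeta$ are smooth functions of $(h,\hat X,\hat P)$. Rotations act by translating $\theta$. At $h=\zeta=0$ we have $\hat X=(\cos\theta,\sin\theta)$.
\item $\{\cdot,I\}=\partial_\ph$ and $\{\cdot,H_w\}=h^{-1}(\omega_1\partial_\theta+\omega_2\partial_\ph)$, where $\omega_1,\omega_2$ are smooth functions of $(h^2,|\zeta|^2)$ equal to $1,\sqrt6$ at the origin.
\item Time reversal composed with the reflection $y\mapsto-y$ acts as
\begin{equation}\label{rev}
(h,\theta,\zeta,Q,\Pi)\longmapsto(h,-\theta,\bar\zeta,Q,-\Pi).
\end{equation}
\end{itemize}
The words \emph{even} and \emph{odd} will always refer to \eqref{rev}.

We have $H_f=\frac12|\Pi|^2+\frac12Q\cdot K(\hat X)Q$. Let $\{\cdot,\cdot\}_w$ be the Poisson bracket in $(Q,\Pi)$. The leading part of the generator will be $h^{-1}D$, where
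\[
D=\omega_1\partial_\theta+\omega_2\partial_\ph+\{\cdot,H_f\}_w .
\]
The operator $D$ exchanges even and odd functions. If $g$ is smooth, we write $g^{(j)}$ for the term of degree $j$ in $(\zeta,\bar\zeta)$ of the Taylor series of $g|_{h=0}$. The first two terms of $D$ are
\[
D_0=\partial_\theta+\sqrt6\,\partial_\ph+\{\cdot,H_f^{(0)}\}_w,\qquad D_1=\{\cdot,H_f^{(1)}\}_w ,
\]
and $D-D_0-D_1$ raises the degree in $(h,\zeta,\bar\zeta)$ by at least two.

The flow of $D_0$ in the variable $w$ is the periodic linear system
\begin{equation}\label{hill}
e''(t)+K(\cos t,\sin t)\,e(t)=0 .
\end{equation}
The next lemma, proved in the Appendix, describes its solutions.

\begin{lemma}\label{floquet}
There is $\beta\in\re$ such that, for small $\eps>0$, system \eqref{hill} has solutions $e_0,e_1,e_2:\re\to\mathbb C^3$ with
\[
e_a(t+2\pi)=e^{2\pi i\mu_a}e_a(t),\qquad \mu_a\in\re,\qquad \operatorname{Im}(\bar e_a\cdot e_a')=1,
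\]
and with the following properties.
\begin{itemize}
\item[(i)] $j\sqrt6+\sum_al_a\mu_a\notin\mathbb Z$ for all $(j,l)\in\mathbb Z^4\setminus\{0\}$ with $|j|\le12$ and $\sum|l_a|\le2$.
\item[(ii)] As $\eps\to0$, in $C^1([0,2\pi])$,
\[
e_0\to2^{-1/4}e^{i\sqrt2t}f_0,\qquad
e_{1,2}\to\frac{e^{i\nu_+t}}{\sqrt{2\nu_+}}f_+\pm\frac{e^{i\nu_-t}}{\sqrt{2\nu_-}}f_- .
\]
\item[(iii)] The numbers
\[
\gamma_a=\sum_b\int_0^{2\pi}\operatorname{Im}\big((n_b\cdot\bar e_a)(n_b\cdot e_a')\big)\frac{dt}{2\pi},\qquad
\Theta_a=\sum_bT_b\int_0^{2\pi}|n_b\cdot e_a|^2\frac{dt}{2\pi}
\]
are positive, and $\Theta_a/\gamma_a$ stays bounded as $\eps\to0$.
\end{itemize}
\end{lemma}

By (i), the six Floquet multipliers $e^{\pm2\pi i\mu_a}$ are distinct. Hence the functions
\[
A_a=\frac{e^{i\mu_a\theta}}{2i}\big(\bar e_a(\theta)\cdot\Pi-\bar e_a'(\theta)\cdot Q\big),
\]
which are $2\pi$-periodic in $\theta$, are complex coordinates for $w$, and
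\begin{equation}\label{rec}
w=\sum_a2\operatorname{Re}\big(A_ae^{-i\mu_a\theta}(e_a(\theta),e_a'(\theta))\big),\qquad D_0A_a=i\mu_aA_a .
\end{equation}
Since the multipliers are simple, $\bar e_a(-t)$ is a unimodular multiple of $e_a(t)$. Thus \eqref{rev} maps $A_a$ to a constant unimodular multiple of $\bar A_a$, and $N_a:=|A_a|^2$ is even. Let $\av{g}$ be the mean of $g$ over the five angles $\theta,\ph,\arg A_a$. Odd functions have mean zero.

\subsection{Correctors}

\begin{lemma}\label{cohom}
Let $g$ be a polynomial of degree at most two in $w$, with coefficients smooth in $(h,\theta,\zeta)$.
\begin{itemize}
\item[(i)] If $g$ is a homogeneous polynomial of degree at most $12$ in $(h,\zeta,\bar\zeta)$, there is a unique $\psi$ of the same type with $D_0\psi=g-\av g$ and $\av\psi=0$.
\item[(ii)] Assume either that $g$ is odd, or that $g$ is independent of $w$ and has zero mean in $\theta$. Then there is $\chi=:D^{-1}g$, again of degree at most two in $w$, such that $D\chi-g$ vanishes to order $12$ at $h=\zeta=0$.
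\end{itemize}
In (ii), if $g$ has a parity, $\chi$ has the opposite one. Each of the following properties passes from $g$ to $\chi$: being a quadratic form in $w$; being independent of $w$; being independent of $w$ with zero mean in $\theta$; vanishing at $h=\zeta=0$.
\end{lemma}

\begin{proof}
(i) On the coefficient of a monomial in $h,\zeta,\bar\zeta,A_a,\bar A_a$, the operator $D_0$ acts as $\partial_\theta+i(j\sqrt6+\sum l_a\mu_a)$. If $(j,l)\ne0$, this is invertible on smooth periodic functions by Lemma \ref{floquet}(i). If $(j,l)=0$, it is invertible on those with zero mean.

(ii) Let $g_0$ be the lowest order term of the Taylor series of $g$ in $(h,\zeta,\bar\zeta)$. It satisfies the same assumption as $g$, so $\av{g_0}=0$. Solve $D_0\psi=g_0$ by (i). By uniqueness, $\psi$ has the parity opposite to that of $g_0$ and inherits the listed properties. Hence $g-D\psi$ satisfies the assumption again and vanishes to a higher order. We repeat this step at most twelve times.
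\end{proof}

The pendant momentum $P_Y$ is driven by the large force $\alpha X$. We remove it by setting
\[
G=\alpha D^{-1}\hat X,\qquad Z=P_Y-G ,
\]
where $D^{-1}$ acts on each component. Note that $G^{(0)}=\alpha(\sin\theta,-\cos\theta)$. Let $\sigma\in\re^{10}$ consist of the slow coordinates and their momenta, with $Z$ in place of $P_Y$. From now on $L_s$ and $H_s$ are written in the variable $\sigma$. We put $\xi=(w,\sigma)$ and use the coordinates $(h,\theta,\zeta,\xi)$. The operators $D,D_0,D_1$ and the mean $\av\cdot$ treat $\sigma$ as a parameter.

We work in the closure of the unbounded tube
\begin{equation}\label{tube}
\T=\big\{0<h<h_0,\ \ |\zeta|<h^{1/4},\ \ |\xi|<h^{-1/100}\big\},
\end{equation}
where $h_0$ is small and is chosen after $\eps$. In $\T$ the energy is comparable to $h^{-4}$. The constants $c,C>0$ may depend on the network. A function is \emph{admissible} if it is a polynomial of degree at most two in $\xi$ with coefficients smooth in $(h,\theta,\zeta)$ up to $h=0$. We write $\mathcal O(s)$ for a quantity bounded by $Cs(1+|\xi|)^4$. In $\T$ such a quantity is at most $Csh^{-1/25}$.

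Let $L_0$ be the sum of three terms: the Hamiltonian field of the slow system, the term $-\ell\cdot\partial_\Pi$, and the generators of the six baths. In their coefficients $P_Y$ is replaced by $Z+G$. The operator $L_0$ differentiates only in $\xi$ and preserves admissibility.

\begin{lemma}\label{expand}
If $g$ is admissible and $j\in\{0,1,2\}$, then in $\T$
\[
L(h^jg)=h^j\big(h^{-1}Dg+L_0g+\mathcal O(h)\big).
\]
The error $\mathcal O(h)$ improves to $\mathcal O(h^2)$ if $g$ depends only on $(h,\theta,\zeta,Y)$.
\end{lemma}

\begin{proof}
By \eqref{split}, $L-h^{-1}D-L_0$ is the sum of three vector fields.

The first is $F\cdot\partial_P$ with $F=\alpha Y-\partial_XH_f$, so that $|F|\le C(|Y|+h|Q|^2)$. In the original variables $|\partial_Ph|\le Ch^4|X|\le Ch^3$. Hence the derivatives of $\hat X,\hat P,\theta,\zeta,Z$ with respect to $P$ are bounded by $Ch^2$, and that of $Q$ by $Ch^2|Q|$. This field contributes $h^j\mathcal O(h^2)$.

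The second is $h^{-1}(\alpha\hat X-DG)\cdot\partial_Z$. Its coefficient is bounded by $Ch^{-1}(h+|\zeta|)^{12}\le Ch^2$.

The third consists of the force $-\nabla V(hQ)$ on $\Pi$ and of the force exerted by $h\,\ell\cdot Q$ on the slow momenta. It contributes $h^j\mathcal O(h)$, and nothing if $g$ does not depend on these momenta.
\end{proof}

Let $\mathcal P$ be the space spanned by $N_0,N_1,N_2$ and the polynomials of degree at most two in $\sigma$. For $g\in\mathcal P$ put $\bar Lg=\av{(L_0g)^{(0)}}$. Terms linear in $w$ have mean zero, and so has $G^{(0)}$. Hence $\bar L=L_s$ on polynomials in $\sigma$. By \eqref{rec},
\begin{equation}\label{barL}
\bar LN_a=\av{BN_a}=\tfrac12\Theta_a-\gamma_aN_a .
\end{equation}
Let $\E$ be the expectation, at fixed $|\zeta|$, for the following independent variables:
\begin{itemize}
\item $\theta$ and $\ph$ are uniform;
\item $A_a$ is a circularly symmetric complex Gaussian with $\E N_a=\Theta_a/(2\gamma_a)$;
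\item $\sigma$ has the invariant law of $L_s$.
\end{itemize}
Then $\E g=\E\av g$ and $\E D_0g=0$. Since $\gamma_a>0$ and the drift of $L_s$ is stable, $\bar L$ maps $\mathcal P$ onto $\{g\in\mathcal P:\E g=0\}$.

\begin{lemma}\label{corr}
Let $g$ be admissible, independent of $h$, and a homogeneous polynomial of degree $j\in\{0,2\}$ in $(\zeta,\bar\zeta)$. There is an admissible $\Phi_g$ such that, in $\T$,
\[
L\Phi_g=g-\E g+\mathcal O(|\zeta|^{j+1}+h).
\]
\end{lemma}

\begin{proof}
The function $DN_a$ is odd and vanishes at $h=\zeta=0$. Thus $\tilde N_a=N_a-D^{-1}(DN_a)$ satisfies $\tilde N_a=N_a+\mathcal O(|\zeta|+h)$ and $D\tilde N_a=\mathcal O(h^3)$.

We have $\av g\in|\zeta|^j\mathcal P$, so there is $R=R(N,\sigma)\in\mathcal P$ with $|\zeta|^j\bar LR=\av g-\E g$. Since $D|\zeta|^2=0$, Lemma \ref{expand} gives
\[
L\big(|\zeta|^jR(\tilde N,\sigma)\big)=|\zeta|^j(L_0R)^{(0)}+\mathcal O(|\zeta|^{j+1}+h).
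\]
The function $g-\E g-|\zeta|^j(L_0R)^{(0)}$ has zero mean $\av\cdot$. By Lemma \ref{cohom}(i) it equals $D_0\psi$, with $\psi$ homogeneous of degree $j$. Moreover $L(h\psi)=D_0\psi+\mathcal O(|\zeta|^{j+1}+h)$. We take
\begin{equation}\label{Phi}
\Phi_g=|\zeta|^jR(\tilde N,\sigma)+h\psi .\qedhere
\end{equation}
\end{proof}

We now show that, in the tube, $\xi$ is confined, the energy grows and the radial action is damped. Let $\Gamma(f)=\sum_{\mathcal B}m_iT_i(\partial_{p_i}f)^2$. The derivatives in $\Gamma$ act only on $\xi$, so $\Gamma(g)\le C(1+|\xi|^2)$ for admissible $g$.

\begin{proposition}\label{three}
If $\alpha$ is small, and then $\eps$ and $h_0$ are small, there are constants $\lambda>0$, $\kappa<0$ and smooth functions $\Phi,\tilde H,\tilde I$ on the closure of $\T$ such that
\begin{align}
&\Phi\ge c|\xi|^2-C,\quad \Phi\text{ is admissible},&&L\Phi\le C-c|\xi|^2,\label{e1}\\
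&|\tilde H-H|+\Gamma(\tilde H)\le Ch^{-1/50},&&|L\tilde H-\lambda|\le Ch^{1/5},\label{e2}\\
&|\tilde I-I|\le C,\quad\Gamma(\tilde I)\le Ch,&&|L\tilde I-\kappa h^4\tilde I|\le Ch^{5/3}.\label{e3}
\end{align}
Moreover $\lambda\to\lambda_*-\alpha^2$ as $\eps\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the function $\Phi$.} Take $\Phi=\Phi_g$ with $g=-\sum N_a-|\sigma|^2$. In \eqref{Phi} we may take for $R$ the sum of $\sum N_a/\gamma_a$ and of a positive definite quadratic form in $\sigma$. This gives \eqref{e1}.

\emph{Step 2: the energy.} The function $LH=\sum_{\mathcal B}(T_i-p_i^2/m_i)$ is admissible. Put $g=(LH)^{(0)}$, $\lambda=\E g$ and $\tilde H=H-\Phi_g$. Then $L\tilde H=\lambda+\mathcal O(h^{1/4})$, and \eqref{e2} follows. Since $|n_b|^2+c_*^2=1$ and $|G^{(0)}|=\alpha$,
\[
\av g=\sum_b\big(T_b|n_b|^2-\av{(n_b\cdot\Pi)^2}\big)+L_sH_s-\alpha^2 ,
\]
and $\E L_sH_s=0$. By Lemma \ref{floquet}(ii), as $\eps\to0$,
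\[
\gamma_1,\gamma_2\to1,\qquad\Theta_1,\Theta_2\to\Theta:=\frac12\Big(\frac{T_+}{\nu_+}+\frac{T_-}{\nu_-}\Big).
\]
The variance of $A_0$ stays bounded, and the components $\pm$ of $e_0$ tend to zero. So \eqref{rec} gives
\begin{equation}\label{tau}
\E\,\Pi_b^2\to\tau_b,\qquad\E\,Q_b^2\to\tau_b/\nu_b^2,\qquad\text{where }\tau_b:=\nu_b\Theta .
\end{equation}
Hence $\lambda\to T_++T_--2\nu\Theta-\alpha^2=\lambda_*-\alpha^2$, which is positive for small $\alpha$.

\emph{Step 3: the radial action.} Since $I$ depends only on $(X,P)$,
\[
LI=-\{H,I\}=\alpha h^{-1}Y\cdot V_0-\partial_\ph H_f,\qquad V_0:=\partial_\ph\hat X .
\]
The vector $V_0$ has zero mean in $\theta$ and vanishes at $\zeta=0$. Put $V_1=D^{-1}V_0$ and $V_2=D^{-1}V_1$. The components of $\hat X$ and $V_1$ are (even, odd), and those of $G$ are (odd, even). Thus $G\cdot V_1$ is odd. So is $\partial_\ph H_f$, and we may define
\[
\chi=D^{-1}(\partial_\ph H_f),\qquad S=\chi+\alpha Z\cdot V_2+\alpha D^{-1}(G\cdot V_1).
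\]
Lemma \ref{expand} gives
\begin{align*}
L(Y\cdot V_1)&=h^{-1}Y\cdot V_0+(Z+G)\cdot V_1+\mathcal O(h^2),\\
L(hS)&=\partial_\ph H_f+\alpha(Z+G)\cdot V_1+hL_0S+\mathcal O(h^2).
\end{align*}
The function $S$ vanishes at $h=\zeta=0$, and so does $g:=L_0S$. Therefore
\[
L\big(I-\alpha Y\cdot V_1+hS\big)=h\big(g^{(1)}+g^{(2)}+\mathcal O(|\zeta|^3+h)\big).
\]
As $g^{(1)}$ is linear in $(\zeta,\bar\zeta)$, it has mean zero. Hence $g^{(1)}=D_0\eta$ with $\eta$ linear in $(\zeta,\bar\zeta)$, and
\[
L(h^2\eta)=h\big(g^{(1)}+D_1\eta+\mathcal O(|\zeta|^3+h)\big).
\]
Put $g_*=g^{(2)}-D_1\eta$ and define $\kappa$ by
\begin{equation}\label{kappa}
\kappa|\zeta|^2=\E\big(g^{(2)}-D_1\eta\big).
\end{equation}
Finally set
\[
\tilde I=I-\alpha Y\cdot V_1+hS-h^2\eta-h\Phi_{g_*}.
\]
Lemma \ref{expand} shows that $L(h\Phi_{g_*})=hL\Phi_{g_*}+\mathcal O(h^2)$. By Lemma \ref{corr},
\[
L\tilde I=h\big(\kappa|\zeta|^2+\mathcal O(h^{3/4})\big)=\kappa h^4I+\mathcal O(h^{7/4}).
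\]
In $\T$ we have $|V_1|\le Ch^{1/4}$, and $I-\alpha Y\cdot V_1$ does not depend on the momenta of the bath particles. Since $7/4-1/25>5/3$, we obtain \eqref{e3}. The inequality $\kappa<0$ is proved in Lemma \ref{sign} of the Appendix.
\end{proof}

\subsection{A supersolution and the main theorem}

The network is now fixed as in Proposition \ref{three}.

\begin{proposition}\label{super}
For small $s>0$ and small $h_0$, the positive function
\[
W=\tilde H^{-1/20}+\tilde H^{-3}e^{s\Phi}+\tilde H^{-5/4}\tilde I^2
\]
satisfies $LW\le-ch^{21/5}$ in $\T$, and so does its first term. Moreover $c_0:=\inf_{\partial\T}W>0$, while $\inf_\T W=0$.
\end{proposition}

\begin{proof}
Call the three terms $W_1,W_2,W_3$, and recall that $\tilde H$ is comparable to $h^{-4}$. By \eqref{e2}, for every fixed $a>0$,
\[
L\tilde H^{-a}=-a\tilde H^{-a-1}(\lambda+o(1))\qquad\text{as }h\to0,
\]
uniformly in $\T$. In particular $LW_1\le-ch^{21/5}$.

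By \eqref{e1} and \eqref{e2}, for small $s$,
\[
LW_2=W_2\big(sL\Phi+s^2\Gamma(\Phi)+o(1)\big)\le W_2\,(C-c|\xi|^2).
\]
The right side is positive only where $\xi$, and hence $\Phi$, is bounded. Thus $LW_2\le Ch^{12}$.

In $LW_3$ we discard the term $2\kappa h^4\tilde I^2\tilde H^{-5/4}\le0$ and bound the mixed second order term by the Cauchy--Schwarz inequality. By \eqref{e2} and \eqref{e3},
\[
LW_3\le\tilde H^{-5/4}\big(Ch^{5/3}|\tilde I|+Ch-ch^4\tilde I^2\big)\le Ch^5h^{-2/3}=Ch^{13/3}.
\]
Since $13/3>21/5$, the term $LW_1$ dominates when $h_0$ is small.

On the part $h=h_0$ of the boundary, $W_1$ is bounded below. On the part $|\xi|=h^{-1/100}$ we have $W_2\ge ch^{12}\exp(ch^{-1/50})$. On the part $|\zeta|=h^{1/4}$ we have $I=h^{-5/2}$, so $W_3\ge c$. Hence $c_0>0$. Finally, $W\to0$ as $h\to0$ along $\zeta=0$, $\xi=0$.
\end{proof}

Define the event and the function
\begin{equation}\label{uplus}
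\mathcal A=\big\{z_t\in\T\text{ for all large }t,\ \ H(z_t)/t\to\lambda\big\},\qquad u_*(z)=\mathbb P_z(\mathcal A).
\end{equation}

\begin{theorem}\label{main}
Let $T_+>T_->0$, and consider the network \eqref{pot}, \eqref{net} with the constants chosen above. For every initial point $z\in\re^{20}$,
\[
\mathbb P_z\big(H(z_t)\to\infty\big)=1,\qquad\mathbb P_z\big(H(z_t)/t\to\lambda\big)\ge u_*(z)>0 ,
\]
and $\sup u_*=1$. The process \eqref{process} has no invariant probability measure.
\end{theorem}

\begin{proof}
Let $z\in\T$ and let $\tau$ be the exit time from $\T$. By Proposition \ref{super}, It\^o's formula, localization and Fatou's lemma,
\[
\mathbb P_z(\tau<\infty)\le W(z)/c_0,\qquad\mathbb E_z\int_0^\tau h(z_t)^{21/5}\,dt<\infty .
\]
On $\{\tau=\infty\}$ we therefore have $\liminf h(z_t)=0$. The positive supermartingale $W_1(z_{t\wedge\tau})$ converges, so in fact $h(z_t)\to0$ on this event. By \eqref{e2}, on the same event,
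\[
\tilde H(z_t)=\lambda t+o(t)+\mathcal M_t ,
\]
where $\mathcal M$ is the martingale part of $\tilde H(z_{t\wedge\tau})$. Its quadratic variation satisfies $d[\mathcal M]_t\le CH(z_t)^{1/200}dt$. Lemma \ref{basic}(i) and Jensen's inequality give $\mathbb E_z\int_0^\infty(1+t)^{-2}d[\mathcal M]_t<\infty$. By Kronecker's lemma, $\mathcal M_t/t\to0$ almost surely. Thus $\mathcal A$ holds almost surely on $\{\tau=\infty\}$, and
\[
u_*\ge1-W/c_0\qquad\text{in }\T .
\]
In particular $\sup u_*=1$.

The event $\mathcal A$ is invariant under time shifts, so $P_tu_*=u_*$. By Lemma \ref{basic}(ii) and (iii), $u_*$ is continuous and everywhere positive. By L\'evy's zero-one law, $u_*(z_t)\to\mathbf 1_{\mathcal A}$ almost surely. On the complement of $\mathcal A$ we have $u_*(z_t)\to0$, so $z_t$ eventually leaves every compact set. On $\mathcal A$ this is true by definition. Hence $H(z_t)\to\infty$ almost surely.

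It follows that $P_tf\to0$ pointwise for every continuous $f$ with compact support. An invariant probability measure $m$ would satisfy $\int f\,dm=\int P_tf\,dm\to0$ for all such $f$, which is impossible.
\end{proof}

\begin{corollary}
Let $\mathcal S\subset(0,\infty)$ be nonempty. Consider the controllable networks \eqref{process} with uniformly convex polynomial potentials which satisfy H\"ormander's condition and whose bath temperatures lie in $\mathcal S$. All of them have an invariant probability measure if and only if $\mathcal S$ is a single point.
\end{corollary}

\begin{proof}
Use the Gibbs measure in one direction and Theorem \ref{main} in the other.
\end{proof}

\begin{remark}
If all the baths of our network are set to one temperature, then $P_t(z,\cdot)$ converges in total variation to the Gibbs measure, by Lemma \ref{basic} and Doob's theorem. The runaway is therefore caused by the temperature difference.
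\end{remark}

\begin{remark}
The network depends on the two temperatures, and the proof uses the symmetry and the tuning of the quartic coefficients. We make no claim about generic coefficients, or about chains with baths at their ends. We also do not exclude other ways of escaping to infinity, which is why the rate $\lambda$ is obtained only with positive probability.
\end{remark}

\section{Failure of the Liouville property}\label{liou}

In \cite[Proposition 3.1]{MMT} a Liouville theorem is deduced from the existence of a coercive supersolution outside a ball. For our operator both the hypothesis and the conclusion fail, although $H$ is a uniformly convex Lyapunov function for the drift.

Let $\mathcal R$ be the map which exchanges the particles $2,4$ and the particles $2',4'$. It commutes with $L$ and changes $M$ into $-M$.

\begin{proposition}\label{Liouville}
For the network of Theorem \ref{main}:
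\begin{itemize}
\item[(i)] $u_*$ is a smooth solution of $Lu=0$ in $\re^{20}$ with $0<u_*<1$, $\inf u_*=0$ and $\sup u_*=1$;
\item[(ii)] there is no $\Psi\in C^2(\re^{20})$ such that $\Psi\to+\infty$ at infinity and $L\Psi\le0$ outside a ball.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The identity $P_tu_*=u_*$ implies $Lu_*=0$ in the sense of distributions, and $L$ is hypoelliptic \cite{Ho}. The tubes $\T$ and $\mathcal R\T$ are disjoint, so $u_*+u_*\circ\mathcal R\le1$. The claims now follow from $u_*>0$ and $\sup u_*=1$.

(ii) Suppose that $\Psi$ exists, and let $\tau$ be the hitting time of the closed ball. Then $\Psi(z_{t\wedge\tau})$ is a supermartingale bounded from below, so it has a finite limit. Since $|z_t|\to\infty$, we get $\tau<\infty$ almost surely, from every initial point. By the Markov property the process visits the ball at arbitrarily large times. This contradicts Theorem \ref{main}.
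\end{proof}

\section{Applications}\label{appl}

We turn to the two limits studied in \cite[Section 4]{MMT}. There both are equal to the mean of the datum with respect to the invariant measure. Here they depend on the initial point, through the probabilities of the two directions of rotation. Throughout this section $L$ is the generator of the network of Theorem \ref{main}, and we use the smooth bounded datum
\[
f_M=\tanh M .
\]
On $\mathcal A$ we have $M(z_t)\to+\infty$. Also $f_M\circ\mathcal R=-f_M$. Fatou's lemma gives
\begin{equation}\label{fatou}
\liminf_{t\to\infty}P_tf_M(z)\ge2u_*(z)-1,\qquad P_tf_M(\mathcal Rz)=-P_tf_M(z).
\end{equation}

\subsection{The ergodic problem}

For $f$ smooth and bounded and $\delta>0$, the bounded solution of
\[
\delta u_\delta-Lu_\delta=f\qquad\text{in }\re^{20}
\]
is $u_\delta=\int_0^\infty e^{-\delta t}P_tf\,dt$.

\begin{theorem}
For $f=f_M$ there is no sequence $\delta_n\to0$ along which $\delta_nu_{\delta_n}$ converges pointwise to a constant. For $f$ with compact support, $\delta u_\delta\to0$ pointwise.
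\end{theorem}

\begin{proof}
Choose $z$ with $u_*(z)>3/4$. For $f=f_M$, \eqref{fatou} gives $\liminf\delta u_\delta(z)\ge1/2$ and $\limsup\delta u_\delta(\mathcal Rz)\le-1/2$. If $f$ has compact support, then $P_tf\to0$ by Theorem \ref{main}.
\end{proof}

\subsection{Large time behavior of solutions}

The bounded solution of $\partial_tu-Lu=0$ with $u(0,\cdot)=f$ is $u(t,\cdot)=P_tf$.

\begin{theorem}
For $f=f_M$ there is no sequence $t_n\to\infty$ along which $u(t_n,\cdot)$ converges pointwise to a constant. Moreover, the mean energy grows linearly: for every $z$,
\[
0<\lambda u_*(z)\le\liminf_{t\to\infty}\frac{P_tH(z)}t\le\limsup_{t\to\infty}\frac{P_tH(z)}t\le T_++5T_- .
\]
\end{theorem}

\begin{proof}
The first claim follows from \eqref{fatou} as above. The lower bound follows from Theorem \ref{main} and Fatou's lemma. The upper bound is Lemma \ref{basic}(i).
\end{proof}

\appendix
\section{Appendix}

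We first study the periodic system \eqref{hill}, and then the sign of $\kappa$.

\begin{proof}[Proof of Lemma \ref{floquet}]
Write $K(\cos t,\sin t)=K^0+\eps K^1(t)+\eps^2K^2(t)+O(\eps^3)$. By \eqref{K}, $K^0=\operatorname{diag}(2,\nu_+^2,\nu_-^2)$, and the only nonzero entries of $K^1$ are
\[
K^1_{0b}=K^1_{b0}=-\frac{\nu_b^2}{\sqrt2}\cos2t .
\]
The matrix $K^2$ contains only the harmonics $0,\pm2$. The constant $\beta$ enters it only as a summand of $K^2_{++}$.

A function $e^{i\mu t}g(t)$, with $g$ of period $2\pi$, solves \eqref{hill} if and only if $g$ is in the kernel of
\[
\mathsf A(\mu,\eps)=(\partial_t+i\mu)^2+K(\cos t,\sin t).
\]
For real $\mu$ this operator is self-adjoint with compact resolvent on periodic functions.

\emph{The modes $1$ and $2$.} By the choice of $\nu$, the kernel of $\mathsf A(\nu,0)$ is spanned by $g_\pm=e^{\pm2it}f_\pm$. We have
\[
K^1g_\pm=-\frac{\nu_\pm^2}{2\sqrt2}\,(1+e^{\pm4it})f_0 ,
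\]
which is orthogonal to this kernel. Put $\mu=\nu+\eps^2s$ and eliminate the orthogonal complement of the kernel, on which $\mathsf A(\nu,0)$ is invertible. The Schur complement is a Hermitian $2\times2$ matrix of the form
\[
\eps^2\big(\mathsf C-2s\operatorname{diag}(\nu_+,\nu_-)+O(\eps)\big),
\]
where the bracket is smooth in $(s,\eps)$ and
\[
\mathsf C_{bb'}=(g_b,K^2g_{b'})-\big(K^1g_b,\mathsf A(\nu,0)^{-1}K^1g_{b'}\big).
\]
The scalar product is that of $L^2(dt/2\pi)$. The matrix $K^2$ has no fourth harmonic, and $K^1g_+$, $K^1g_-$ share only the constant harmonic. Therefore
\[
\mathsf C_{+-}=\frac{\nu_+^2\nu_-^2}{8(\nu^2-2)}>0 .
\]
Choose $\beta$ so that $\mathsf C_{++}/\nu_+=\mathsf C_{--}/\nu_-$. Then $\det(\mathsf C-2s\operatorname{diag}(\nu_+,\nu_-))$ has two simple real roots $s_1\ne s_2$, with null vectors $(\nu_+^{-1/2},\pm\nu_-^{-1/2})$. The determinant of a Hermitian matrix is real, so both roots persist as real roots for small $\eps$. We obtain solutions $e_1,e_2$ with $\mu_a=\nu+\eps^2s_a+O(\eps^3)$ and with the limits in (ii). The constant $\operatorname{Im}(\bar e_a\cdot e_a')$ tends to $1$, and we normalize it to be $1$. Property (iii) for $a=1,2$ follows from (ii).

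\emph{The mode $0$.} The kernel of $\mathsf A(\sqrt2,0)$ is spanned by $f_0$. The same reduction gives a normalized solution $e_0$, smooth in $\eps$, with real exponent $\mu_0=\sqrt2+O(\eps^2)$. Solving \eqref{hill} to first order, we find
\[
n_b\cdot e_0=\eps\,2^{-7/4}\nu_b^2\sum_{\Omega=\sqrt2\pm2}\frac{e^{i\Omega t}}{\nu_b^2-\Omega^2}+O(\eps^2)\qquad\text{in }C^1([0,2\pi]).
\]
Hence $\Theta_0$ is positive and $O(\eps^2)$, and
\[
\gamma_0=\eps^2\,2^{-7/2}\sum_b\nu_b^4\sum_{\Omega=\sqrt2\pm2}\frac{\Omega}{(\nu_b^2-\Omega^2)^2}+O(\eps^3).
\]
Each inner sum is positive, because $\nu_b>\sqrt2+2>|\sqrt2-2|$. This proves (iii).

\emph{Nonresonance.} Property (i) consists of finitely many conditions, and $(\mu_0,\mu_1,\mu_2)\to(\sqrt2,\nu,\nu)$. By the choice of $\nu$ they all hold in the limit, except for $j=0$, $l=\pm(0,1,-1)$. This last one holds because $0<|\mu_1-\mu_2|<1$ for small $\eps>0$.
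\end{proof}

\begin{lemma}\label{sign}
The constant $\kappa$ in \eqref{kappa} has the form $\kappa_f+\alpha^2\kappa_p$. The number $\kappa_p$ is an absolute constant. The number $\kappa_f$ does not depend on $\alpha$ and has a strictly negative limit as $\eps\to0$. In particular $\kappa<0$ if $\alpha$ and $\eps$ are small.
\end{lemma}

\begin{proof}
We use the notation of Step 3 of Proposition \ref{three}, and write $\{\cdot,\cdot\}$ for $\{\cdot,\cdot\}_w$. We have
\[
g=L_0S=B\chi-\alpha G\cdot V_2+(\text{terms linear in }\sigma).
\]
The terms linear in $\sigma$ do not contribute to \eqref{kappa}, since $\sigma$ is centered and independent of the other variables. The term $-\alpha G\cdot V_2$ does not depend on $w$, so $D_1$ annihilates the corresponding part of $\eta$. Its contribution is $-\alpha\E(G\cdot V_2)^{(2)}=:\alpha^2\kappa_p|\zeta|^2$. At $h=0$ the functions $G/\alpha$ and $V_2$ depend on no parameter, and so neither does $\kappa_p$. What remains is
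\begin{equation}\label{kf}
\kappa_f|\zeta|^2=\E\big(B\chi^{(2)}-\{\eta_f,H_f^{(1)}\}\big),\qquad D_0\eta_f=B\chi^{(1)} .
\end{equation}

The construction of $\chi^{(2)}$ involves the small divisor $\mu_1-\mu_2$. We first remove it from \eqref{kf}. Let $\psi$ be the quadratic form in $w$, linear in $(\zeta,\bar\zeta)$, which solves $D_0\psi=H_f^{(1)}$. The terms of degrees one and two in the equation for $\chi$ give
\[
\chi^{(1)}=\partial_\ph\psi,\qquad D_0\chi^{(2)}+\{\partial_\ph\psi,D_0\psi\}=\partial_\ph H_f^{(2)} .
\]
Let $[\,\cdot\,]$ be the mean over $\ph$. The operator $D_0$ is a derivation of the Poisson bracket, and an integration by parts in $\ph$ gives $D_0[\{\partial_\ph\psi,\psi\}]=2[\{\partial_\ph\psi,D_0\psi\}]$. Hence
\[
\big[\chi^{(2)}+\tfrac12\{\partial_\ph\psi,\psi\}\big]
\]
lies in the kernel of $D_0$. It is therefore a linear combination of the $|\zeta|^2N_a$, and $\E BN_a=0$ by \eqref{barL}. Next, $\E D_0\{\eta_f,\psi\}=0$ gives $-\E\{\eta_f,D_0\psi\}=\E\{B\partial_\ph\psi,\psi\}$. So \eqref{kf} becomes
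\begin{equation}\label{kf2}
\kappa_f|\zeta|^2=\E\Big(\{B\partial_\ph\psi,\psi\}-\tfrac12B\{\partial_\ph\psi,\psi\}\Big).
\end{equation}

The equation for $\psi$ is a linear periodic system in $\theta$. It involves only the divisors with $j=\pm1$ in Lemma \ref{floquet}(i), which do not vanish at $\eps=0$. Hence $\psi$ is continuous in $\eps$ up to $\eps=0$. The second moments of $w$ under $\E$ stay bounded. To find the limit of \eqref{kf2} we may therefore replace $\psi$ and $B$ by their values at $\eps=0$.

The radius is even, and it is one of two coordinates on the radial phase plane. So $(|\hat X|^2)^{(1)}=2d\,|\zeta|\cos\ph$ for an absolute constant $d\ne0$. At $\eps=0$,
\[
H_f^{(1)}=d\,|\zeta|\cos\ph\,\Big(2Q_0^2+\sum_b\nu_b^2Q_b^2\Big),\qquad B=\sum_b\big(T_b\partial_{\Pi_b}^2-\Pi_b\partial_{\Pi_b}\big).
\]
Thus $\psi$ is a sum of three terms, one for each pair $(Q_0,\Pi_0)$, $(Q_\pm,\Pi_\pm)$. The first does not contribute to \eqref{kf2}. Direct substitution shows that the other two are
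\[
\psi_b=\frac{d\,\nu_b^2|\zeta|}{3-2\nu_b^2}\,\big(F_1\sin\ph+F_2\cos\ph\big),\qquad
F_1=\frac{(3-\nu_b^2)Q_b^2-\Pi_b^2}{\sqrt6},\quad F_2=Q_b\Pi_b .
\]
For the function $F_1\sin\ph+F_2\cos\ph$, the mean over $\ph$ of the integrand in \eqref{kf2} is
\[
\tfrac12\{BF_1,F_2\}-\tfrac12\{BF_2,F_1\}-\tfrac12B\{F_1,F_2\}
=-\frac1{\sqrt6}\big(2T_b+\Pi_b^2+(3-\nu_b^2)Q_b^2\big).
\]
Using \eqref{tau}, we conclude that
\[
\lim_{\eps\to0}\kappa_f=-\frac{d^2}{\sqrt6}\sum_b\frac{\nu_b^4}{(2\nu_b^2-3)^2}\Big(2T_b+\frac{3\tau_b}{\nu_b^2}\Big)<0 .\qedhere
\]
\end{proof}

\end{document}
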